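\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scarcity as a commitment device in the auto-bidding world}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ad platform that deals with each advertiser in private can misstate the competition after it sees the bids. For this reason a sealed-bid auction of one item cannot be strategy-proof, optimal and credible at once (Akbarpour and Li), and an auto-bidding platform without commitment can lose almost all of its revenue (Mehta and Perlroth). We show that a platform with a large inventory can avoid nearly all of this loss by designing its bidding formats. It needs no cryptography, public channel, third party or second round.

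Suppose that $n$ bidders with independent values compete for $m$ interchangeable lots of queries, with arbitrary conversion rates. We construct a sealed-bid, strategy-proof, credible auction that loses at most a fraction $n/m+(18n\ln m/m)^2$ of the optimal revenue with commitment. The leading term is exact: for every $m\ge150n$ there is a market in which the best such auction loses precisely $n/m$. The construction promises each bidder one lot whose position records her bid. Since a lot cannot be delivered twice, the platform cannot misstate that bid to anyone who pays.

We then identify what the result depends on. For identical queries, the loss vanishes if advertisers see two delivery totals, but not if they see only one. If the platform can impersonate absent bidders, strategy-proof auctions lose a constant fraction at every market size, while a target-CPA format keeps the guarantee above.
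\end{abstract}

{\small\noindent\textbf{Keywords:} Auto-bidding, Credible mechanisms, Limited commitment, Optimal auctions, Shill bidding}

\section{Introduction}

In an auto-bidding system an advertiser sends the platform a short message, such as a marginal bid or a target cost per acquisition (tCPA). Later she receives a delivery report and a bill. She never sees the bids of her rivals, so the platform is tempted to exaggerate them.

\citet{MP} study this problem with a platform that honors the bidding format but may revise the auction after the bids arrive. They argue that tCPA protects the advertiser better than marginal bidding does. For one bidder they also bound the value of commitment, and the loss can be nearly all of the revenue. For several bidders they leave revenue open. The trilemma of \citet{AL} suggests that competition makes matters worse: an optimal single-item auction cannot be sealed-bid, strategy-proof and credible.

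How much is commitment worth to a platform that faces many bidders and may design the formats it offers? \emph{We show that it is worth about one lot of inventory per bidder, even if the auction must be sealed-bid and strategy-proof.}
\medskip

\noindent{\bf Model:} There are $n$ bidders and $m$ interchangeable lots of queries (Sec.~\ref{sec:model}). A lot may be a single query, or the traffic of a site in one time slot. Each bidder sends one private message and sees only her own report and bill. The auctioneer may choose any outcome that each bidder, taken separately, could have obtained under the announced rules. The auction is \emph{credible} if following the rules is optimal for him.
\medskip

\noindent{\bf Results:} We start with identical queries (Sec.~\ref{sec:simple}). For a broad class of finite priors and all large $m$, the best credible strategy-proof auction earns exactly $1-n/m$ times the revenue with commitment (Theorem~\ref{th:exact}).

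Sec.~\ref{sec:general} treats heterogeneous queries. We give a transformation that makes an auction credible and leaves the bidders' incentives unchanged (Theorem~\ref{th:takeover}). It also applies to correlated and multi-dimensional types. Our main result follows (Theorem~\ref{th:main}). Over all markets with independent values, the worst-case fraction $\Lambda(n,m)$ of revenue lost satisfies
\[
\min\Big\{\frac nm,\frac1{150}\Big\}\ \le\ \Lambda(n,m)\ \le\ \frac nm+\Big(\frac{18\,n\ln m}{m}\Big)^2 .
\]
Thus $\Lambda(n,m)=(1+o(1))\,n/m$ whenever $n\ln^2m=o(m)$.

We next weaken what the bidders can check. If they see only their total delivery, a constant loss remains at every market size. The loss vanishes with two totals for identical queries, and with three totals in every market (Theorem~\ref{th:coarse}). Finally, we let the auctioneer bid in the name of absent advertisers. Strategy-proof auctions then lose a constant fraction, but a tCPA format with a delivery guarantee still meets the upper bound above (Theorem~\ref{th:tcpa}). This gives the platform its own reason to offer tCPA.
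\medskip

\noindent{\bf Intuition:} Take a second-price auction with two bidders and bids in $\{1,\dots,100\}$. Assign each bidder a block of $100$ queries. A bidder who bids $37$ receives query $37$ of her block for free, whether she wins or loses. The winner receives all the remaining queries. Each bidder gets one free query whatever she bids, so bidding truthfully is still dominant.

Now suppose that the loser bid $37$ and the auctioneer claims that she bid $90$. The winner then expects every query of the loser's block except number $90$. In particular she expects number $37$, which the loser also expects. One of them will notice. The auctioneer has gained credibility at the price of two queries.

\begin{remark}[On interpreting the results]
We design new formats, and we do not solve the game of \citet{MP} with its two fixed formats. As in \citet{AL}, the rules and the supply are commonly known, mechanisms are deterministic, and the auctioneer never breaks a promise that a single bidder can check. We omit publisher floors. Our lower bounds concern sealed-bid, strategy-proof auctions. The main construction gives up privacy, because a bidder who is served learns her rivals' messages.
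\end{remark}

\subsection{Related Work}

The auto-bidding model goes back to \citet{ABM}. We take the commitment question and the timing of the game from \citet{MP}.

A first stream of work proves limits on credibility. We use the definition of \citet{AL}; \citet{DM} study related opportunism in bilateral contracts. \citet{Loven} extend the trilemma to polymatroids, and \citet{BSY} rule out static, optimal, credible auctions when the seller has a private cost. \citet{KKR} prove a trilemma for shill bidding, and \citet{NO} show a conflict with the privacy of losers. Our lower bounds use the standard deviation from this literature, which inflates a losing bid. We measure its cost when the supply can be split and exact optimality is not required.

A second stream restores credibility. \citet{FW}, \citet{EFW}, \citet{CFK} and \citet{GZ} use cryptographic commitments, deposits and at least two rounds, in some cases with public broadcast. Their auctions also deter fake bidders, which our strategy-proof auction does not. \citet{Dask} obtain a constant fraction of the optimal multi-item revenue with a credible all-pay auction that is not strategy-proof. \citet{Woodward} and \citet{GM} ask how much information is needed to audit a given mechanism. It is well understood that publishing the bids of a known set of bidders solves the problem. What we add is that the allocation can do the publishing, and we find the exact price of using it this way.

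Our methods have precedents elsewhere. Perturbing an outcome slightly to make it implementable is the idea of virtual implementation \citep{AM}. Rounding virtual values appears in \citet{MR}, and \citet{BNS} show that the loss from having few bids can decay quadratically. We need a multiplicative version that holds for all queries at once. Lemma~\ref{lem:agree} is a simple form of the convexity argument of \citet{Behrend}, which \citet{CFL} used for multi-party communication.

\section{Model}\label{sec:model}

There are $n\ge2$ bidders and $m$ lots. Each lot is a copy of a query space $(X,\mu)$ with $\mu(X)=1$. Bidder $i$ has conversion rate $q_i(x)\ge0$ on query $x$, where $0<Q_i:=\int q_i\,d\mu<\infty$. Her value per conversion, $v_i\ge0$, is private.

An \emph{outcome} consists of disjoint measurable sets $A_{1k},\dots,A_{nk}\subseteq X$ for each lot $k$, and a bill $p_i$ for each bidder. The auctioneer earns $\sum_ip_i$. Bidder $i$ has utility
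\[
v_iy_i-p_i,\qquad\text{where}\quad y_i=\frac1m\sum_{k=1}^m\int_{A_{ik}}q_i\,d\mu
\]
is her normalized number of conversions. The market has \emph{identical queries} if $X$ is a single point and $q_i=1$ for all $i$. The inventory is then a set of $m$ indivisible queries.

Unless we say otherwise, the following holds.

\begin{assumption}
Values are independent. Each has either finite support, or a positive continuous density on a compact interval.
\end{assumption}

\subsection{Auto-bidding mechanisms}

A \emph{mechanism} gives each bidder a message set $B_i$ and prescribes an outcome for every message profile $b$. We use two classes.
\smallskip

\noindent{\bf Strategy-proof mechanisms:} Every value has a dominant message. When these messages are sent, $0\le p_i\le v_iy_i$. Thus the term includes ex post individual rationality and rules out subsidies.
\smallskip

\noindent{\bf tCPA mechanisms:} Each message $b_i$ carries a target $T_i(b_i)\ge0$, and the bill is always $T_i(b_i)\,y_i$. We evaluate such a mechanism at a Bayes--Nash equilibrium in which no bidder's target exceeds her value.
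\smallskip

The lots are partitioned into \emph{segments}. A bidder's \emph{report} shows her bill and, for each segment, her conversions and her volume $\sum_k\mu(A_{ik})$ in that segment. She sees nothing else. By default every lot is its own segment.

\subsection{Credibility and commitment}

The game has four stages.
\begin{enumerate}
\item[(S1)] The auctioneer announces a mechanism.
\item[(S2)] Each bidder privately sends a message $b_i$.
\item[(S3)] The auctioneer chooses any outcome that keeps his promise to every bidder.
\item[(S4)] Queries are delivered, and each bidder sees her report.
\end{enumerate}
The promise to bidder $i$ is \emph{kept} if her report is the one prescribed at some profile $b^i$ with $b^i_i=b_i$. We call $b^i$ her \emph{explanation}. Different bidders may have different explanations. An outcome that keeps all promises is \emph{safe}.

\begin{definition}
A mechanism is \emph{credible} if, at every message profile, no safe outcome earns more than the prescribed one.
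\end{definition}

For a credible mechanism, following the rules and playing an equilibrium of the mechanism form a perfect Bayesian equilibrium of the game after S1.

To model fake bids we follow \citet{KKR} and regard a bidder of value zero as absent. She is recorded as sending the message of that value, she pays nothing, and nobody checks her report.

\begin{definition}
A mechanism, with its equilibrium, is \emph{shill-proof} if the following holds at every value profile. No outcome that keeps the promises to the present bidders collects more from them than the prescribed one.
\end{definition}

Let $\pi_C$ be the optimal expected revenue with commitment, over all Bayesian incentive compatible and interim individually rational mechanisms, including randomized ones. Let $\pi_{NC}$ be the supremum of expected revenue over credible strategy-proof mechanisms. The \emph{value of commitment} $\Lambda(n,m)$ is the supremum of $1-\pi_{NC}/\pi_C$ over all markets and priors with $n$ bidders, $m$ lots and $\pi_C>0$.

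\section{Identical queries model}\label{sec:simple}

With identical queries, both the construction and the obstacle to improving it take their simplest form.

\subsection{Commitment game}

We state the classical benchmark for general markets, since we need it again later. An allocation rule is \emph{monotone} if a bidder who wins a query still wins it with any higher value. Its \emph{threshold payments} charge the winner of $x$ the amount $q_i(x)$ times the infimum of the values in her support with which she would win $x$.

\begin{proposition}[\citealp{Myerson,Elkind}]\label{prop:myerson}
There are non-decreasing bounded functions $\phi_i$, the ironed virtual values, with $\phi_i(v_i)\le v_i$ and the following properties. Every incentive compatible, individually rational mechanism earns at most $\E\sum_i\phi_i(v_i)y_i$. A monotone rule that depends on each $v_i$ only through $\phi_i(v_i)$ is strategy-proof under threshold payments, and it earns exactly this amount. Hence
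\[
\pi_C=\int_X\E\Big[\max_i q_i(x)\,\phi_i(v_i)^+\Big]\,d\mu(x).
\]
\end{proposition}

\subsection{No-commitment game}

\begin{proposition}\label{prop:simple}
Suppose that queries are identical, $m>n$, and each bidder has at most $m/n$ possible values. Then $\pi_{NC}\ge(1-n/m)\pi_C$.
\end{proposition}

\begin{proof}
Assign a distinct query to every pair (bidder, value). Each bidder declares a value and receives its query for free. Sell the other $m-n$ queries as a bundle with the optimal auction of Proposition~\ref{prop:myerson}. This mechanism is strategy-proof and earns $(1-n/m)\pi_C$.

In a safe outcome, a bidder pays only if she wins the bundle in her explanation. She then holds every query except those assigned to her rivals' declarations in that explanation. Each rival holds the query assigned to her true declaration. So the explanation is the true profile, and the bill is the prescribed one.
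\end{proof}

We now show why the free queries are needed. Fix a strategy-proof mechanism, and suppose that every bidder may have value zero. Write $y(v)$ and $p(v)$ for the conversions and bills at the value profile $v$. Strategy-proofness implies that $y_i$ is non-decreasing in $v_i$, and that $p_i=0$ when $v_i=0$. Call bidder $j$ \emph{inert} if
\[
\sum_{i\ne j}p_i(v)\ \le\ \sum_{i\ne j}p_i(0,v_{-j})\qquad\text{for all }v.
\]
The presence of an inert bidder never raises what the others pay.

\begin{lemma}\label{lem:inert}
With identical queries, bidder $j$ is inert in each of the following cases:
\begin{enumerate}
\item[(i)] the mechanism is credible and $y_j(0,w_{-j})=0$ for some $w_{-j}$;
\item[(ii)] the mechanism is credible and there is only one segment;
\item[(iii)] the mechanism is shill-proof.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the true profile be $(0,v_{-j})$. Give every $i\ne j$ the queries and the bill prescribed at $v$, and charge $j$ nothing. The profile $v$ explains the reports of all $i\ne j$.

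In case (i), give $j$ no queries, which $(0,w_{-j})$ explains. In case (ii), give her $m\,y_j(0,v_{-j})$ of the queries that she would receive at $v$. There are enough of them by monotonicity, and the true profile explains her total. In case (iii), she needs no explanation. In each case the deviation earns $\sum_{i\ne j}p_i(v)$, and it cannot be profitable.
\end{proof}

\subsection{The value of commitment}

Let $\alpha=1/(9n)$. Let $F^\star$ be the prior under which each value is $0,1,2,3$ with probabilities $1-9\alpha$, $6\alpha$, $2\alpha$, $\alpha$. The next lemma bounds from below the revenue lost for each inert bidder. Its proof is in Appendix~\ref{app:simple}.

\begin{lemma}\label{lem:loss}
Let $(z,p)$ be a rule on $\{0,1,2,3\}^n$ with $z_i\ge0$ and $\sum_iz_i\le\kappa$. Suppose that truth-telling is dominant for the utilities $v_iz_i-p_i$, and that $p_i=0$ when $v_i=0$. If every bidder in a set $J$ is inert, then the expected revenue under $F^\star$ is at most
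\[
\kappa\Big(1-\frac{|J|}{147\,n}\Big)\pi_C .
\]
\end{lemma}

\begin{theorem}\label{th:exact}
Suppose that queries are identical.
\begin{enumerate}
\item[(a)] Under $F^\star$ we have $\pi_{NC}\le(1-\min\{n/m,1/150\})\,\pi_C$, with equality if $m\ge150n$.
\item[(b)] Let values be i.i.d.\ on a finite set containing $0$, with at least three distinct positive ironed virtual values. Then $\pi_{NC}=(1-n/m)\,\pi_C$ for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a credible strategy-proof mechanism. Let $J$ be the set of bidders who satisfy case (i) of Lemma~\ref{lem:inert}. They are inert. A bidder outside $J$ always receives at least one query when her value is zero, and hence at every value. Put
\[
z_i=y_i-\tfrac1m\one\{i\notin J\},\qquad \kappa=1-\frac{n-|J|}{m}.
\]
Subtracting a constant from $y_i$ does not change incentives, so Lemma~\ref{lem:loss} applies to $(z,p)$. Write $\rho=\min\{n/m,1/150\}$ and $\theta=|J|/n$. Then $\kappa\le1-(1-\theta)\rho$, and the revenue divided by $\pi_C$ is at most
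\[
\big(1-(1-\theta)\rho\big)\Big(1-\frac\theta{147}\Big)\le1-(1-\theta)\rho-\frac{149}{150}\cdot\frac{\theta}{147}\le1-\rho .
\]
Proposition~\ref{prop:simple} gives equality when $m\ge150n$. Part (b) is proved in Appendix~\ref{app:simple}.
\end{proof}

\section{The general model}\label{sec:general}

With heterogeneous queries many bidders are served at once, and each must verify all the others. We therefore give each bidder entire lots. Such a lot shows up as a gap in the report of every rival who is served.

A \emph{base mechanism} $M$ has finite message sets and treats all lots alike. At profile $b$ it gives bidder $i$ a set $A_i(b)\subseteq X$ in every lot and bills her $p_i(b)$. For $\lambda>0$, a \emph{$\lambda$-copy} of $M$ is a mechanism with the same messages and with bills $\lambda p_i(b)$, in which each bidder's utility is $\lambda$ times her utility in $M$ plus a non-negative term that does not depend on $b$. A $\lambda$-copy has the same dominant strategies and equilibria as $M$, and it earns $\lambda$ times the revenue.

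\begin{definition}[Takeover mechanism]
Let $s=\lfloor m/n\rfloor$ and let $t\ge1$ satisfy $nt<m$ and $|B_i|\le\binom st$ for all $i$. Fix disjoint blocks $D_1,\dots,D_n$ of $s$ lots. Assign distinct $t$-element sets $C_i(b_i)\subseteq D_i$ to the messages of bidder $i$. At profile $b$:
\begin{enumerate}
\item bidder $i$ receives every query of the lots in $C_i(b_i)$, her \emph{takeover lots};
\item each of the other $m-nt$ lots is allocated as in $M$;
\item bidder $i$ is billed $(1-nt/m)\,p_i(b)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:takeover}
Let $M$ be a base mechanism in which $p_i(b)\ge0$, and $p_i(b)=0$ whenever $\mu(A_i(b))=0$. Then its takeover mechanism is a credible $(1-nt/m)$-copy of $M$. Moreover, a safe outcome gives each bidder either her prescribed report, or her takeover lots alone with a bill of zero.
\end{theorem}

\begin{proof}
The utility of bidder $i$ is $1-nt/m$ times her utility in $M$, plus $t\,v_iQ_i/m$. So the mechanism is a copy as claimed.

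Let $b$ be the true profile. Consider an outcome that keeps the promises to two bidders $i\neq j$. We claim that
\begin{equation}\label{eq:key}
\mu(A_i(b^i))>0\quad\Longrightarrow\quad b^i_j=b_j .
\end{equation}
Whatever her explanation, $j$ has volume one in each lot of $C_j(b_j)$. Hence $i$ has volume zero in those lots. If $\mu(A_i(b^i))>0$, then $i$ has positive volume in every lot of $D_j\setminus C_j(b^i_j)$. Therefore $C_j(b_j)\subseteq C_j(b^i_j)$. Both sets have $t$ elements, so they are equal, which proves \eqref{eq:key}.

In a safe outcome \eqref{eq:key} holds for all pairs. So for each $i$, either $b^i=b$, or $\mu(A_i(b^i))=0$ and she pays nothing. No bill exceeds the prescribed one.
\end{proof}

The proof does not use the prior. It also works for arbitrary valuations over subsets of a lot, provided that they are the same in each lot and add up across lots. So it covers correlated and multi-dimensional types.

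\begin{remark}[Imperfect reports]
Suppose that each bidder overlooks wrong deliveries in up to $h$ lots. Take $t=2h+1$ and make the sets $C_j(b_j)$ pairwise disjoint, which is possible if $t|B_j|\le s$. A violation of \eqref{eq:key} then creates a conflict between $i$ and $j$ in $2h+1$ lots, and one of them notices. The mechanism remains credible.
\end{remark}

\subsection{The value of commitment with many bidders}

To give away only one lot per bidder, we need a nearly optimal auction with at most $m/n$ messages per bidder. Its rounding loss must be of smaller order than $n/m$. The same rounding must also work on every query, although conversion rates may vary over any number of scales. The next lemma, proved in Appendix~\ref{app:general}, provides this.

\begin{lemma}\label{lem:round}
Let $Z_1,\dots,Z_n$ be independent, non-negative and integrable, and let $0<\delta\le1/2$. There are grids $\Gamma_i\subset[0,\infty)$, each containing $0$ and at most $\frac9\delta\ln\frac n\delta$ points, with the following property. Let $L_i$ be $Z_i$ rounded down to $\Gamma_i$. For any weights $w_1,\dots,w_n\ge0$, select the first index $S$ that maximizes $w_iL_i$, or select nobody if this maximum is zero. Then
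\[
\E[w_SZ_S]\ge(1-4\delta^2)\,\E\Big[\max_iw_iZ_i\Big],
\]
where $w_SZ_S=0$ if nobody is selected.
\end{lemma}

Apply the lemma to $Z_i=\phi_i(v_i)^+$, and define a base mechanism $M_\delta$ as follows. The messages of bidder $i$ are the possible values of $L_i$. Query $x$ goes to the first bidder who maximizes $q_i(x)b_i$, provided that the maximum is positive. Winners make threshold payments, which depend only on the messages. By Proposition~\ref{prop:myerson}, sending $L_i$ is dominant. Using the weights $w_i=q_i(x)$ and integrating over $x$, we see that $M_\delta$ earns at least $(1-4\delta^2)\pi_C$.

\begin{theorem}[Main result]\label{th:main}
Let $\eps(n,m)=n/m+(18n\ln m/m)^2$. In every market, some credible strategy-proof mechanism earns at least $(1-\eps(n,m))\,\pi_C$. Moreover,
\[
\min\{n/m,\,1/150\}\ \le\ \Lambda(n,m)\ \le\ \eps(n,m).
\]
There is also a credible strategy-proof mechanism that attains a fraction $1-\eps(n,m)$ of the first-best expected welfare.
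\end{theorem}

\begin{proof}
Let $\delta=9n\ln m/m$. We may assume that $m>n$ and $\delta\le1/2$, since otherwise $\eps(n,m)\ge1$. As $n/\delta\le m$, each bidder has at most $\frac9\delta\ln m=m/n$ messages in $M_\delta$. Theorem~\ref{th:takeover} with $t=1$ gives a credible strategy-proof mechanism with revenue at least
\[
(1-n/m)(1-4\delta^2)\,\pi_C\ge(1-\eps(n,m))\,\pi_C .
\]
The lower bound on $\Lambda$ is Theorem~\ref{th:exact}(a). For welfare, repeat the construction with $Z_i=v_i$.
\end{proof}

\begin{remark}[A continuum of queries]
Suppose that the inventory is an atomless query space and that the auctioneer may define the lots. The sets $A_i(b)$ of a base mechanism generate a finite partition of this space. By Lyapunov's convexity theorem, each part can be cut into $m$ pieces with equal volume and equal conversions for every bidder. Form each lot from one piece of every part. The proof of Theorem~\ref{th:takeover} applies to these lots for every large $m$. Hence $\pi_{NC}=\pi_C$.
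\end{remark}

\subsection{Coarse reports}

An advertiser may see only a few totals. In that case the auctioneer can use the following lemma to prove that all bidders have the same explanation.

\begin{lemma}\label{lem:agree}
For $c\in\{1,\dots,N\}$ let $a_c=c+nNc^2$, so that $0<a_c\le R:=2nN^3$. If $a_{c_1}+\dots+a_{c_{n-1}}=(n-1)a_c$, then $c_1=\dots=c_{n-1}=c$.
\end{lemma}

\begin{proof}
The integer $\sum_ic_i-(n-1)c$ is a multiple of $nN$ and has absolute value less than $nN$. So it is zero. It follows that $\sum_ic_i^2=(n-1)c^2$, and therefore $\sum_i(c_i-c)^2=0$.
\end{proof}

For identical queries, a \emph{ranking auction} is a base mechanism of the following form. The pairs (bidder, message) are strictly ordered, and those above a cutoff are \emph{eligible}. The highest submitted pair wins everything if it is eligible. Only the winner pays. Her price is non-negative and depends only on her identity and on the second-highest submitted pair. Both $M_\delta$ and the second-price auction on a finite grid are ranking auctions.

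\begin{theorem}\label{th:coarse}
\leavevmode
\begin{enumerate}
\item[(a)] With identical queries and one segment, $\pi_{NC}\le(1-1/147)\pi_C$ under $F^\star$, for every $m$. For two bidders with correlated values, $\pi_{NC}$ can be an arbitrarily small fraction of the second-price revenue, uniformly in $m$.
\item[(b)] With identical queries, every ranking auction with at most $K$ messages per bidder has a credible $(1-2n^8K^3/m)$-copy that uses two segments, provided that $m\ge4n^8K^3$.
\item[(c)] In every market, every base mechanism with $N$ message profiles has a $\lambda$-copy with $\lambda>1-4n^2N^3/m$ that uses three segments, provided that $m\ge4n^2N^3$. In this copy, every safe outcome gives all bidders their prescribed reports.
\end{enumerate}
\end{theorem}

Applied to $M_\delta$, parts (b) and (c) show that the loss tends to zero as $m$ grows. We prove (c) here and defer the other parts to Appendix~\ref{app:general}.

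\begin{proof}[Proof of (c)]
Number the message profiles $1,\dots,N$. The first two segments have $(n-1)R$ lots each. Run the base mechanism on the remaining lots, and scale the bills by $\lambda=1-2(n-1)R/m$.

At profile number $c$, each bidder $i\ge2$ receives $a_c$ lots of the first segment and $R-a_c$ lots of the second. Bidder $1$ receives the rest of both. The number of these lots that a bidder receives does not depend on $c$, so this is a $\lambda$-copy.

In a safe outcome, let $c_i$ be the number of the explanation of bidder $i$. The supply of the first segment forces $\sum_{i\ge2}a_{c_i}\le(n-1)a_{c_1}$. The supply of the second forces the reverse inequality. By Lemma~\ref{lem:agree} all explanations coincide. Since $b^i_i=b_i$ for every $i$, they equal the true profile.
\end{proof}

\begin{remark}[An informed auctioneer]
Suppose that before collecting each bid, the auctioneer privately names one of finitely many base mechanisms, for instance to reflect a private cost. Apply the proof of (c) to the pairs (mechanism, message profile). An outcome is then safe only if all bidders were told the same mechanism, so the choice is fixed before the first bid is heard. This reproduces over private channels the public announcement that \citet{BSY} propose as a remedy for their impossibility result.
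\end{remark}

\subsection{The value of the tCPA format}

A takeover lot authenticates a bid only if a real advertiser claims it. Under threshold payments, a bid invented for an absent advertiser can raise the prices of the others. Under tCPA it can only take away conversions for which they would have paid. The two devices therefore complement each other: takeovers protect the real bids, and targets make fake bids useless.

\begin{theorem}\label{th:tcpa}
\leavevmode
\begin{enumerate}
\item[(a)] With identical queries and prior $F^\star$, every shill-proof strategy-proof mechanism earns at most $(1-1/147)\pi_C$, for every $m$.
\item[(b)] In every market, some credible, shill-proof tCPA mechanism earns at least $(1-\eps(n,m))\,\pi_C$.
\item[(c)] With identical queries, one segment and any fixed prior, there are credible, shill-proof tCPA mechanisms whose revenue tends to $\pi_C$ as $m\to\infty$.
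\end{enumerate}
\end{theorem}

\begin{proof}
For (a), all bidders are inert by Lemma~\ref{lem:inert}(iii). Apply Lemma~\ref{lem:loss} with $\kappa=1$.

For (b), we may assume that $\eps(n,m)<1$. Let $y^*$ and $p^*$ be the conversions and bills of the takeover mechanism in the proof of Theorem~\ref{th:main}. Keep its allocation, and set
\[
T_i(b_i)=\frac{\E[p_i^*(b_i,L_{-i})]}{\E[y_i^*(b_i,L_{-i})]} .
\]
The denominator is at least $Q_i/m>0$. Against the strategies $L_{-i}$, every message yields the same expected conversions and the same expected bill as before. So sending $L_i$ remains an equilibrium, with the same revenue. Since $p_i^*\le v_iy_i^*$ under this strategy, no target exceeds the bidder's value.

An absent bidder is recorded with message $0$, because $\phi_j(0)\le0$. This message has target zero. Consider an outcome that keeps the promises to the present bidders, and let $i$ be one of them. Her bill is $T_i(b_i)\,y_i^*(b^i)$.

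If $\mu(A_i(b^i))=0$, then $y^*_i(b^i)=Q_i/m\le y_i^*(b)$. Otherwise \eqref{eq:key} gives $b^i_j=b_j$ for every present $j$, while $b^i_j\ge0=b_j$ for every absent $j$. Higher rival messages only shrink her set of queries in $M_\delta$, so again $y_i^*(b^i)\le y_i^*(b)$. Thus no bill exceeds the prescribed one, and the mechanism is shill-proof. The same argument with all bidders present proves credibility.

Part (c) is proved in Appendix~\ref{app:general}.
\end{proof}

\section{Conclusion}

A platform that can make only private promises can still commit, because promises about the same inventory constrain one another. For sealed-bid, strategy-proof auctions the worst-case cost is one lot per bidder, to first order. When advertisers can be impersonated, or when they see only one total for identical queries, strategy-proofness costs a constant fraction of revenue. A tCPA format avoids that cost in both cases.

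We have not optimized the constants $147$ and $150$, and the exact loss of shill-proof strategy-proof auctions remains open. We also do not know whether Theorem~\ref{th:tcpa}(c) extends to heterogeneous queries.

\clearpage
\appendix

\section{Missing Proofs from Section~\ref{sec:simple}}\label{app:simple}

We write $e_i$ for the $i$th unit vector. For example, $3e_i+2e_j$ is the profile in which $i$ has value $3$, $j$ has value $2$, and all other values are zero.

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Under $F^\star$ the virtual values $\phi(k)=k-\P(v_i>k)/\P(v_i=k)$ satisfy
\[
\phi(0)<0,\qquad\phi(1)=\tfrac12,\qquad\phi(2)=\tfrac32,\qquad\phi(3)=3 .
\]
They are increasing, so $\pi_C=\E\max_i\phi(v_i)^+\le n\,\E\phi(v_1)^+=9n\alpha=1$.
\medskip

\noindent{\bf Step 1.} We write the loss as a sum of non-negative terms. Let $u_i=v_iz_i-p_i$. Put $\sigma_i(v)=0$ if $v_i=0$, and otherwise
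\[
\sigma_i(v)=u_i(v)-u_i(v-e_i)-z_i(v-e_i).
\]
Incentive compatibility gives $\sigma_i\ge0$ and makes $z_i$ non-decreasing in $v_i$. Since $u_i=0$ when $v_i=0$,
\begin{equation}\label{eq:rent}
u_i(k,v_{-i})=\sum_{l<k}z_i(l,v_{-i})+\sum_{l\le k}\sigma_i(l,v_{-i}).
\end{equation}
Let $g(v)=\kappa\max_i\phi(v_i)^+-\sum_i\phi(v_i)z_i(v)$, which is non-negative. Taking expectations in \eqref{eq:rent} gives
\begin{equation}\label{eq:gap}
\Delta:=\kappa\pi_C-\E\sum_ip_i=\E\,g+\sum_i\sum_{l=1}^3\P(v_i\ge l)\,\E_{v_{-i}}\sigma_i(l,v_{-i}).
\end{equation}
From $\sum_kz_k\le\kappa$ and $\phi(0)<0$ we obtain, for $i\ne j$,
\begin{equation}\label{eq:g}
g(e_i)\ge\tfrac12\big(\kappa-z_i(e_i)\big),\quad
g(3e_i+2e_j)\ge\tfrac32\big(\kappa-z_i(3e_i+2e_j)\big),\quad
g(e_i+2e_j)\ge z_i(e_i+2e_j).
\end{equation}

\noindent{\bf Step 2.} Fix $j\in J$ and $i\ne j$, and let $S_{ij}=\sum_{l=1}^3\sigma_i(le_i+2e_j)$. By \eqref{eq:rent} and monotonicity,
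\[
p_i(3e_i)\le3\kappa-2z_i(e_i),\qquad
p_i(3e_i+2e_j)\ge2z_i(3e_i+2e_j)-2z_i(e_i+2e_j)-S_{ij}.
\]
Bidder $j$ is inert and bidders of value zero pay nothing, so $p_i(3e_i+2e_j)\le p_i(3e_i)$. Rearranging and then using \eqref{eq:g},
\begin{align}
\kappa&\le2\big(\kappa-z_i(e_i)\big)+2\big(\kappa-z_i(3e_i+2e_j)\big)+2z_i(e_i+2e_j)+S_{ij}\notag\\
&\le4g(e_i)+\tfrac43g(3e_i+2e_j)+2g(e_i+2e_j)+S_{ij}.\label{eq:pair}
\end{align}

\noindent{\bf Step 3.} Let $\beta=1-1/n$ and $\omega=\frac32\alpha^2\beta^{n-2}$. Multiply \eqref{eq:pair} by $\omega$ and sum over the $|J|(n-1)$ pairs. The table shows that every term receives at most its weight in \eqref{eq:gap}. For the first row, note that $\alpha(n-1)\le\beta$.
\[
\begin{array}{l|l|l}
\text{term}&\text{weight in the sum, at most}&\text{weight in \eqref{eq:gap}, at least}\\\hline
g(e_i)&6\alpha^2(n-1)\beta^{n-2}&6\alpha\beta^{n-1}\\
g(3e_i+2e_j)&2\alpha^2\beta^{n-2}&2\alpha^2\beta^{n-2}\\
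g(e_i+2e_j)&3\alpha^2\beta^{n-2}&12\alpha^2\beta^{n-2}\\
\sigma_i(le_i+2e_j)&\frac32\alpha^2\beta^{n-2}&2\alpha^2\beta^{n-2}
\end{array}
\]
Since $\beta^{n-1}\ge1/e$, $54e<147$ and $\pi_C\le1$, we conclude that
\[
\Delta\ge\omega\kappa|J|(n-1)=\frac{\beta^{n-1}\kappa|J|}{54\,n}\ge\frac{\kappa|J|}{147\,n}\,\pi_C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}(b)]
By Proposition~\ref{prop:simple}, only the upper bound is needed. Define $J$ and $z$ as in part (a). If $J$ is empty, then $(z,p)$ divided by $1-n/m$ is a feasible randomized mechanism that is incentive compatible and individually rational. So the revenue is at most $(1-n/m)\pi_C$.

Otherwise some bidder $j$ is inert. Consider the rules $(y,p)$ with fractional allocations that are strategy-proof and make $j$ inert. They form a compact polytope that does not depend on $m$. We show that none of them earns $\pi_C$.

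Suppose that one does. Let $r$ be the least value with $\phi(r)>0$, let $r^+$ be the next value, and let $h$ be the largest value. Choose a value $v'$ with $\phi(r)<\phi(v')<\phi(h)$ and a bidder $i\ne j$. By Proposition~\ref{prop:myerson}, the rule maximizes ironed virtual surplus at every profile. Hence $y_i(re_i)=1$. Since value $h$ can imitate value $r$, we get $p_i(he_i)\le r$.

Against the rival profile $v'e_j$, bidder $i$ receives nothing at values up to $r$ and everything at value $h$. An optimal rule leaves the least rent compatible with its allocation, since otherwise its bills could be raised. If the values are $v^1<v^2<\cdots$, the least rent at $h$ is
\[
\sum_{k:\,v^k<h}(v^{k+1}-v^k)\,y_i(v^ke_i+v'e_j)\le h-r^+ .
\]
Thus $p_i(he_i+v'e_j)\ge r^+>p_i(he_i)$, and $j$ is not inert.

By compactness, there is an $\eta>0$, independent of $m$, such that every rule with an inert bidder earns at most $(1-\eta)\pi_C$. The upper bound follows for $m\ge n/\eta$.
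\end{proof}

\section{Missing Proofs from Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\eta_i=\E Z_i$. If $\eta_i=0$, take $\Gamma_i=\{0\}$; such an index contributes no loss below. Otherwise let $\Gamma_i$ consist of the points
\begin{align*}
&\delta^2\eta_i(1+\delta)^k, &&0\le k\le k_1:=\lceil\log_{1+\delta}(n/\delta^4)\rceil,\\
&\gamma_{ik}:=\min\{z\ge0:\P(Z_i>z)\le(1+\delta)^{-k}\}, &&0\le k\le k_2:=\lceil\log_{1+\delta}(n/\delta)\rceil .
\end{align*}
Let $H_i\ge n\eta_i/\delta^2$ be the largest point of the first kind. We have $\gamma_{i0}=0$ and
\begin{equation}\label{eq:quant}
\P(Z_i>\gamma_{ik})\le(1+\delta)^{-k}\le\P(Z_i\ge\gamma_{ik}).
\end{equation}
Since $\ln(1+\delta)\ge\delta\ln2$ and $\frac1\delta\ln\frac n\delta\ge2\ln4$,
\[
|\Gamma_i|\le\log_{1+\delta}(n^2/\delta^5)+4\le\Big(\frac5{\ln2}+\frac{2}{\ln 4}\Big)\frac1\delta\ln\frac n\delta\le\frac9\delta\ln\frac n\delta .
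\]

Multiplying $Z_i$ by $w_i$ multiplies $\Gamma_i$ and $L_i$ by $w_i$. So it suffices to treat unit weights. Let $I$ be the first index that maximizes $Z_i$. Put
\[
V=\E Z_I,\qquad Y_i=\max_{j\ne i}Z_j,\qquad D=Z_I-Z_S .
\]
If an index $S\ne I$ is selected, then $Y_I\ge Z_S\ge L_S\ge L_I$. If nobody is selected, then $L_I=0$. In every case,
\begin{equation}\label{eq:D}
D\le(Z_I-L_I)\,\one\{L_I\le Y_I\}.
\end{equation}
We split $\E D$ according to the size of $Z_I$.
\medskip

\noindent{\bf Low values.} If $Z_I<\delta^2\eta_I$, then $D\le\delta^2\max_i\eta_i\le\delta^2V$.
\medskip

\noindent{\bf High values.} If $I=i$ and $Z_i\ge H_i$, then $L_i\ge H_i$, and \eqref{eq:D} gives $D\le Z_i\one\{Y_i\ge H_i\}$. By independence and Markov's inequality, this bound has expectation at most $\eta_iV/H_i\le\delta^2V/n$. The sum over $i$ is at most $\delta^2V$.
\medskip

\noindent{\bf Middle values.} Suppose that $I=i$, $\delta^2\eta_i\le Z_i<H_i$ and $D>0$. By \eqref{eq:D}, we have $L_i<Z_i$, $L_i\le Y_i\le Z_i$ and
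\[
D\le Z_i-L_i\le\delta L_i\le\delta Y_i .
\]
Condition on $Y_i=y<H_i$, and let $\gamma\le y<\gamma'$ be consecutive points of $\Gamma_i$. The event above forces $\gamma<Z_i<\gamma'$.

Let $k$ be the largest index with $\gamma_{ik}\le\gamma$. If $k=k_2$, then $\P(Z_i>\gamma)\le\delta/n$. Otherwise $\gamma_{i,k+1}\ge\gamma'$, and \eqref{eq:quant} gives $\P(Z_i>\gamma)\le(1+\delta)\P(Z_i\ge\gamma')$. In both cases,
\[
\P(\gamma<Z_i<\gamma')\le\delta\,\P(Z_i>y)+\delta/n .
\]
So index $i$ contributes at most $\delta^2\,\E[Y_i\one\{Z_i>Y_i\}]+\delta^2V/n$. The events $\{Z_i>Y_i\}$ are disjoint, and $Y_i\le Z_I$. Hence the sum over $i$ is at most $2\delta^2V$.
\medskip

Adding the three cases gives $\E D\le4\delta^2V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coarse}(a)]
All bidders are inert by Lemma~\ref{lem:inert}(ii). Lemma~\ref{lem:loss} with $\kappa=1$ gives the first claim.

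For the second claim, fix an integer $\ell\ge1$. Let $\xi$ equal $2^k$ with probability $2^{-k}$ for $k=1,\dots,\ell$, and $0$ otherwise. With probability $1/2$ the two values are the same draw of $\xi$, and otherwise they are independent draws. The second-price auction earns at least $\E\xi/2=\ell/2$.

Lemma~\ref{lem:inert} does not use independence, so $p_1(v_1,v_2)\le p_1(v_1,0)$. The right side is the bill of an incentive compatible, individually rational mechanism for one bidder. Its expectation is at most the best posted-price revenue for $\xi$, which is below $2$. The same holds for bidder $2$. So $\pi_{NC}\le4$ for all $\ell$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coarse}(b)]
Define the \emph{label} of a profile to be ``no sale'' if no submitted pair is eligible. Otherwise the label consists of the winner's identity and the second-highest submitted pair. There are at most $N=n^2K$ labels, and the label determines the outcome of the ranking auction.

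The profiles with a given label form a product set. For ``no sale'', each message must be ineligible. For winner $w$ and second pair $(j,b_j)$, bidder $j$ must send $b_j$, the pair of $w$ must be eligible and above $(j,b_j)$, and every other pair must be below $(j,b_j)$.

Number the labels, and take $a_c$ and $R$ from Lemma~\ref{lem:agree}. Then $nR=2n^8K^3\le m/2$. Split the queries into two segments of at least $nR$ queries each. At label $c$, each non-winner receives $a_c$ queries of the first segment and $R-a_c$ of the second. The winner, if there is one, receives everything else and pays $1-nR/m$ times her original price. Each bidder's utility is $v_iR/m$ plus $1-nR/m$ times her original utility, so this is the required copy.

Consider a safe outcome with positive revenue. Some bidder $w$ wins in her own explanation, whose label we call $c$. She holds more than half of the queries. So every other bidder $i$ is a non-winner in her own explanation, whose label we call $c_i$. The supplies of the two segments force $\sum_{i\ne w}a_{c_i}=(n-1)a_c$. By Lemma~\ref{lem:agree}, all explanations have label $c$. Since $b^i_i=b_i$ for all $i$ and the profiles with label $c$ form a product set, the true profile also has label $c$. The revenue is therefore the prescribed one.
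\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tcpa}(c)]
Start from the ranking auction $M_\delta$. Let $W_i(b_i)$ be the probability that message $b_i$ wins. While some bidder has two adjacent messages with the same winning probability, delete the higher one and let its senders use the lower one. Each deletion changes the allocation only with probability zero. When the process ends, every $W_i$ is strictly increasing.

Rank the remaining pairs $1,\dots,N$ from lowest to highest, and let $m\ge n^{N+1}$. A bidder whose pair has rank $r$ receives $m-n^r$ queries if she wins, and $n^r$ queries otherwise. The first quantity is at least the second. The allocation is feasible, because the rivals of a winner of rank $r$ need at most $(n-1)n^{r-1}$ queries. If nobody wins, at most $n^{N+1}$ queries are used.

Let $G_i(v_i)$ be the expected conversions of value $v_i$. As $m\to\infty$, it tends to the winning probability of her message. So $G_i$ is non-decreasing for large $m$. Extend it to $z\ge0$ by its value at the largest support point not above $z$, and by zero if there is none. Give the message of $v_i$ the target
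\[
T_i=v_i-\frac1{G_i(v_i)}\int_0^{v_i}G_i(z)\,dz\ \in[0,v_i].
\]
This target depends only on the message. The resulting expected bill is given by Myerson's payment formula, so the messages form an equilibrium. As $m\to\infty$, the revenue tends to that of $M_\delta$, which is at least $(1-4\delta^2)\pi_C$.

Now consider an outcome that keeps the promises to the present bidders. Suppose that a present bidder of rank $r$ wins in her explanation. Then her pair is eligible, and only $n^r$ queries remain for the others. A present bidder of higher rank is promised at least $n^{r+1}$ queries, so there is none. Absent bidders are ineligible and therefore rank lower. Hence she is the true winner.

It follows that no present bidder receives more than her prescribed quantity, and so no bill exceeds the prescribed one. The mechanism is shill-proof, and the same argument with all bidders present shows that it is credible. Letting $\delta$ tend to zero slowly as $m$ grows completes the proof.
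\end{proof}

\end{document}
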